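# Universal bounds and a seniority law for orbital entanglement in quantum chemistry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calculations on three molecules led Ding *et al.* to conclude that the correlation between orbitals is mainly classical, and that superselection rules remove most of the entanglement. We replace these observations by theorems. First, in every electronic state and every orbital basis, the entanglement of one orbital with each of the other orbitals sums to less than a universal constant. For number- and spin-conserving states the optimal constant is 1 under the parity superselection rule. For singlets it is ln 2 under the particle number rule. Second, we enclose the two-orbital entanglement without superselection rule between closed expressions. Third, for weakly correlated molecules we determine the entangled fraction of the pairwise correlation exactly. It tends to $w_0/(2w_0+3w_2+6w_4)$, where $w_0,w_2,w_4$ are the weights of the double excitations of seniority 0, 2 and 4. We also show that, outside this regime, almost all the correlation of an individual pair can be entanglement.

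## I. Introduction

Tools from quantum information theory are now routinely used to analyze molecular wave functions. The most common one is the mutual information between two orbitals $p$ and $q$ [1],

$$I_{pq}=S(\rho_p)+S(\rho_q)-S(\rho_{pq}),\tag{1}$$

where $S$ is the von Neumann entropy. It counts classical and quantum correlation alike. Ding *et al.* [2] separated the two by means of the relative entropy of entanglement and took the fermionic superselection rules (SSRs) into account. For water, naphthalene and the chromium dimer they found that the entanglement is a small part of (1), and that the particle number SSR removes most of it. Is this a feature of three molecules, or of electronic states in general?

Later work has supplied tools and further examples. Closed formulas for the two-orbital entanglement exist under the particle number SSR and, for symmetry-equivalent orbitals, under the parity SSR [3]. Without an SSR, the problem remains open for mixed two-orbital states [4]. Numerically, the correlation looks even more classical in natural orbitals [5], while suitable orbital rotations produce large entanglement [6]. To our knowledge, neither finding of Ref. [2] has been derived for a general class of molecules.

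Monogamy is a natural explanation, but the known relations do not give the required bound. They constrain squares or higher powers of pairwise entanglement [7–9], or the squashed entanglement, which controls a squared distance to the separable states [10]. De Finetti theorems reach the rate $1/k$ for $k$ equivalent, distinguishable partners [11,12]. The fermionic theorem of Ref. [13] also assumes permutation symmetry. Molecular orbitals are inequivalent, and their operators anticommute.

Our analysis leads to three key results. Theorem 1 bounds the *sum* of the pairwise entanglements of an orbital, independently of the state, the basis and the system size. Theorem 2 gives computable bounds for a single pair. Theorem 3 uses these bounds to obtain the exact weak-correlation behavior with no SSR and with either SSR.

The paper is structured as follows. Section II recalls the necessary concepts. Section III presents the results that hold at any correlation strength, together with examples. Section IV treats weakly correlated molecules. The proofs are given in the appendices, and no result relies on numerical calculation.

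## II. Quantum Information Theoretical Concepts

### A. Total correlation, entanglement and classical correlation

Logarithms are natural. We write $\eta(x)=-x\ln x$ and $h(x)=\eta(x)+\eta(1-x)$. The entanglement of a bipartite state is its relative entropy to the separable states [14],

$$E(\rho)=\min_{\sigma\in\mathcal D_{\rm sep}}S(\rho\|\sigma)=S(\rho\|\sigma^*).$$

Following Ref. [2], the classical correlation is $C(\rho)=S(\sigma^*\|\rho_A\otimes\rho_B)$.

We also use the generalized robustness $R(\rho)$. It is the least trace of an operator $\Delta\ge0$ for which $\rho+\Delta$ is separable up to normalization. Its dual form is [15]

$$R(\rho)=\max_W\,\big(-\mathrm{Tr}[W\rho]\big),\tag{2}$$

where $W\le 1$ ranges over the operators with nonnegative expectation in all product states. Choosing $\sigma=(\rho+\Delta)/(1+R)$ and using operator monotonicity of the logarithm gives

$$E\le\ln(1+R)\le R.\tag{3}$$

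We extend $E$ and $R$ to unnormalized operators by homogeneity.

### B. Orbitals and superselection rules

Consider $K$ orthonormal spatial orbitals, each with Fock basis $|0\rangle,|{\uparrow}\rangle,|{\downarrow}\rangle,|2\rangle$. An *electronic state* is any density operator commuting with the total fermion parity. The reduced state $\rho_{pq}$ is regarded as a state on $\mathbb C^4\otimes\mathbb C^4$ by placing the creation operators of $p$ to the left of those of $q$. The opposite order changes it only by a local unitary.

The parity rule (P-SSR) and the particle number rule (N-SSR) replace $\rho_{pq}$ by $\rho^{\rm P}_{pq}$ and $\rho^{\rm N}_{pq}$. These arise by deleting the coherences between different local parities or local particle numbers [2,16]. Superscripts P and N denote quantities evaluated on these states. The deletion is a local operation, so $E^{\rm N}\le E^{\rm P}\le E$.

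Call a state *conserving* if it commutes with $\hat N$ and $\hat S_z$. By a *singlet* we mean a conserving state that is invariant under all spin rotations. In a conserving state $\rho_p$ is diagonal. We write $s_p$ for the probability that $p$ is singly occupied.

Each orbital contains a charge qubit $\{|0\rangle,|2\rangle\}$ and a spin qubit $\{|{\uparrow}\rangle,|{\downarrow}\rangle\}$. For a conserving state, $\rho^{\rm P}_{pq}$ consists of a charge–charge block $\omega^c$, a spin–spin block $\omega^s$, and a diagonal remainder. In the qubit basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$, both blocks have the form

$$\omega=\begin{pmatrix}u&0&0&0\\0&x_1&z&0\\0&\bar z&x_2&0\\0&0&0&v\end{pmatrix}.\tag{4}$$

Such a block is separable exactly when $|z|^2\le uv$ [17]. Local measurements distinguish the blocks, and therefore [3]

$$E^{\rm P}=E(\omega^c)+E(\omega^s),\qquad E^{\rm N}=E(\omega^s).\tag{5}$$

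For a singlet, let $P_S$ and $P_T$ be the singlet weight and the total triplet weight in $\omega^s$. Then [3] $E^{\rm N}=0$ if $P_S\le P_T$, and otherwise

$$E^{\rm N}=(P_S+P_T)\Big[\ln2-h\Big(\frac{P_S}{P_S+P_T}\Big)\Big].\tag{6}$$

## III. Analytic Results

### A. The entanglement budget of an orbital

The total correlation of an orbital with its partners can grow without limit. In the state $(|2,0,2,0,\dots\rangle+|0,2,0,2,\dots\rangle)/\sqrt2$ with even $K\ge4$, every pair has $I_{pq}=\ln2$, with or without an SSR. The entanglement cannot grow in this way.

**Theorem 1.** *Let $p$ be any orbital of any orthonormal basis.*

*(a) For every electronic state and all disjoint sets $B_1,\dots,B_m$ of other orbitals, with no SSR,*

$$\sum_{j}E(\rho_{pB_j})\le\sum_jR(\rho_{pB_j})\le1072.\tag{7}$$

*(b) For every conserving state,*

$$\sum_{q\ne p}E^{\rm P}_{pq}\le1,\qquad\sum_{q\neq p}E^{\rm N}_{pq}\le s_p.\tag{8}$$

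*(c) For every singlet,*

$$\sum_{q\ne p}E^{\rm P}_{pq}\le1-(1-\ln2)s_p,\qquad\sum_{q\ne p}E^{\rm N}_{pq}\le s_p\ln2.\tag{9}$$

*The constant 1 in (8) and the constant $\ln 2$ in (9) are optimal.*

Parts (b) and (c) are proved in Appendix A, and part (a) in Appendix B. We have not optimized the number in (7). Its significance is that it depends neither on $m$ nor on the sizes of the sets $B_j$.

For a pure singlet, $s_p\ln2$ is the N-SSR entanglement of $p$ with the entire rest of the molecule [2]. Thus the second inequality in (9) is an exact monogamy relation. For the three molecules of Ref. [2], the reported value of its right-hand side is 4–14% of $S(\rho_p)$.

The theorem also controls the classical correlation. Let a bar denote the average over $q\ne p$. Put $b=1072$ without an SSR, and $b=1$ for conserving states under either SSR. Then

$$\bar E\le\frac b{K-1},\qquad\bar C\ge\bar I-f\Big(\sqrt{\tfrac{b}{2(K-1)}}\Big),\tag{10}$$

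where $f(\epsilon)=2\epsilon\ln4+2(1+\epsilon)\,h\big(\epsilon/(1+\epsilon)\big)$.

To see the second inequality, let $\epsilon=\frac12\|\rho-\sigma^*\|_1$. Pinsker's inequality gives $\epsilon^2\le E/2$. Since $I(\sigma^*)$ is the least relative entropy of $\sigma^*$ to a product state, $C\ge I(\sigma^*)$. Shirokov's continuity bound [18] gives $I(\sigma^*)\ge I(\rho)-f(\epsilon)$. Averaging proves (10), because $f$ is increasing and concave.

Hence, whenever the mean pair correlation stays bounded away from zero as $K$ grows, it is asymptotically all classical.

### B. Closed bounds for a single pair

Take $u,v,x_1,x_2,z$ from the charge block $\omega^c$. Thus $u$ and $v$ are the probabilities that both orbitals are empty or both are full, and $z$ is the pair-hopping amplitude. Define

$$g=|z|\,\frac{\ln x_1-\ln x_2}{x_1-x_2},$$

with $g=|z|/x_1$ if $x_1=x_2$, and $g=0$ if $z=0$. The logarithmic mean of $x_1,x_2$ is at least $\sqrt{x_1x_2}\ge|z|$, so $g\le1$.

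**Theorem 2.** *For any two orbitals in a conserving state with $g<1$,*

$$E^{\rm N}+I^{\rm P}-I^{\rm N}+(u+v)\ln(1-g)\;\le\;E^{\rm P}\;\le\;E\;\le\;E^{\rm N}+I-I^{\rm N}.\tag{11}$$

The proof is in Appendix C. For a singlet, (6) makes both ends of (11) explicit. No optimization is needed, and the two orbitals need not be equivalent. We will see that the bounds become tight for occupied–virtual pairs in weakly correlated molecules.

### C. Dissociated hydrogen and a delocalized electron pair

The two atomic orbitals of dissociated hydrogen have $s_p=1$ and $E^{\rm N}=\ln2$. They saturate (9).

To saturate the first bound in (8), distribute one electron pair over the orbitals $p,1,\dots,m$:

$$|\Psi\rangle=\sqrt{1-\delta}\,|2_p\rangle+\sqrt{\delta/m}\,\sum_{q=1}^m|2_q\rangle,\qquad0<\delta<1.\tag{12}$$

Here $|2_q\rangle$ has orbital $q$ full and all others empty. Appendix A shows that

$$\liminf_{m\to\infty}\sum_qE^{\rm P}_{pq}\ge1-\delta.$$

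The single-orbital entanglement of $p$ is only $h(\delta)$, which vanishes as $\delta\to0$. It therefore cannot replace the constant in (7) or the constant 1 in (8).

### D. A pair whose correlation is almost all entanglement

Let $\Phi$ be the determinant with orbitals $i,j$ full and $a,b$ empty. For fixed $\varepsilon>0$ and small $t>0$, consider the singlet

$$\Psi=\sqrt{1-t^2-2\varepsilon t}\;\Phi+t\,\Phi_{ii}^{aa}+\sqrt{\varepsilon t}\,\big(\Phi_{ii}^{bb}+\Phi_{jj}^{aa}\big).$$

The four orbitals are its natural orbitals. For the pair $(i,a)$ we have $\rho=\rho^{\rm P}$, $E^{\rm N}=0$ and $u=v=\varepsilon t$. Moreover,

$$I^{\rm P}-I^{\rm N}=t^2\ln t^{-2}+O(t^2),\qquad g=(1+o(1))\,t\ln t^{-2},$$

$$I=2h(\varepsilon t+t^2)-2\eta(\varepsilon t)-\eta(1-2\varepsilon t)=t^2\ln t^{-2}+O(t^2).$$

By (11), $\liminf_{t\to0}E/I\ge1-2\varepsilon$. The supremum of $E/I$ over two-orbital states of singlets is therefore 1, also under the P-SSR. A claim that each individual pair is mainly classically correlated needs a hypothesis on the state, such as the one we now introduce.

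## IV. Weakly correlated molecules

Let $\Phi$ be a closed-shell determinant with occupied orbitals $i,j,\dots$ and virtual orbitals $a,b,\dots$. Consider normalized singlets of fixed particle number with

$$\Psi(\lambda)=\Phi+\lambda\Psi_1+O(\lambda^2),\tag{13}$$

where $\Psi_1\neq0$ consists of double excitations. By Brillouin's theorem, this covers the Møller–Plesset ground state of every closed-shell molecule with a nonzero Hartree–Fock gap. The orbitals may be canonical or localized. Throughout, the molecule and the finite basis are fixed and $\lambda\to0^+$.

A double excitation changes the occupation of two orbitals ($ii\to aa$), three orbitals ($ii\to ab$ or $ij\to aa$), or four orbitals ($ij\to ab$). Its seniority, the number of singly occupied orbitals, is then 0, 2 or 4. We use the following notation:

- $w_0,w_2,w_4$ are the squared norms of these three parts of $\Psi_1$.
- $m_{pq}$ is the squared norm of the part of $\Psi_1$ that changes both $p$ and $q$.
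- $c_{ia}=c_{ai}$ is the coefficient of $ii\to aa$ in $\Psi_1$, and $c_{pq}=0$ for all other pairs.
- $\ell=\lambda^2\ln\lambda^{-2}$.

### A. Orbital-orbital entanglement and correlation

**Theorem 3.** *Under (13), every pair satisfies, up to errors $O(\lambda^2)$,*

$$I_{pq}\simeq I^{\rm P}_{pq}\simeq(m_{pq}+|c_{pq}|^2)\,\ell,\qquad I^{\rm N}_{pq}\simeq m_{pq}\,\ell,$$

$$E_{pq}\simeq E^{\rm P}_{pq}\simeq|c_{pq}|^2\,\ell,\qquad E^{\rm N}_{pq}\simeq0.\tag{14}$$

*For occupied–virtual pairs, more precisely,*

$$E_{ia}=h\big(\lambda^2|c_{ia}|^2\big)+E^{\rm N}_{ia}+O\big(\lambda^3\ln\lambda^{-1}\big),\tag{15}$$

*and the same formula holds for $E^{\rm P}_{ia}$. Consequently,*

$$\frac{\sum_{p<q}E_{pq}}{\sum_{p<q}I_{pq}}=\frac{w_0}{2w_0+3w_2+6w_4}+O\Big(\frac1{\ln\lambda^{-1}}\Big).\tag{16}$$

*Under the P-SSR the ratio has the same limit. Under the N-SSR it is $O(1/\ln\lambda^{-1})$.*

The proof is in Appendix D. It also shows that $m_{pq}\ell$ is the leading Shannon mutual information of the occupation statistics. To leading order, the total correlation thus splits additively into this classical part and the entanglement.

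The law (16) has a simple reading. Every double excitation correlates all pairs of the orbitals it changes, that is, one, three or six pairs. It entangles a pair at leading order only if it leaves no trace in any other orbital. The limiting fraction is therefore at most $1/2$, with equality only if $w_2=w_4=0$.

Ref. [2] observed that the P-SSR preserves almost all pair entanglement while the N-SSR destroys almost all of it, and attributed this to the coherence between $|2,0\rangle$ and $|0,2\rangle$. Equation (14) derives this behavior and quantifies it.

Equation (15) can be evaluated from MP2 amplitudes alone. For real orbitals, write $\Psi_1=\frac12\sum t_{ij}^{ab}\hat E_{ai}\hat E_{bj}\Phi$ with $\hat E_{ai}=\sum_\sigma f^\dagger_{a\sigma}f_{i\sigma}$. Then $c_{ia}=t_{ii}^{aa}$, and $E^{\rm N}_{ia}$ follows from (6) with

$$P_S=\lambda^2\!\!\sum_{j\ne i,\,b\ne a}\!\!\big(2t_{ij}^{ab}-t_{ij}^{ba}\big)^2,\qquad P_T=3\lambda^2\!\!\sum_{j\ne i,\,b\ne a}\!\!\big(t_{ij}^{ba}\big)^2,\tag{17}$$

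up to $O(\lambda^3)$.

### B. Single-orbital entanglement

For a pure singlet, the formulas of Ref. [2] for the entanglement of $p$ with all remaining orbitals read

$$E_p=S(\rho_p),\qquad E^{\rm P}_p=(1-s_p)\,h\Big(\frac{\langle0|\rho_p|0\rangle}{1-s_p}\Big)+s_p\ln2,\qquad E^{\rm N}_p=s_p\ln2.$$

Under (13), every excitation that changes $p$ contributes its weight times $\ell$ to $E_p$. Only those that change the occupation of $p$ by two contribute in this way to $E_p^{\rm P}$. Finally, $E_p^{\rm N}=O(\lambda^2)$. Table I collects the resulting sums.

| | No SSR | P-SSR | N-SSR |
|---|---|---|---|
| $\sum_pE_p$ | $2w_0+3w_2+4w_4$ | $2w_0+w_2$ | $0$ |
| $\sum_{p<q}I_{pq}$ | $2w_0+3w_2+6w_4$ | $2w_0+3w_2+6w_4$ | $w_0+3w_2+6w_4$ |
| $\sum_{p<q}E_{pq}$ | $w_0$ | $w_0$ | $0$ |

*Table I. Coefficients of $\ell=\lambda^2\ln\lambda^{-2}$. All corrections are $O(\lambda^2)$.*

The fraction of single-orbital entanglement that survives the N-SSR thus tends to zero for every such molecule.

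### C. Separated hydrogen molecules

Take $M=2^n$ identical, noninteracting hydrogen molecules in a minimal basis, each with pair amplitude $t$. In the molecules' own orbitals only $w_0$ is nonzero, and the limit in (16) is $1/2$.

Now label the orbitals by $n$-bit strings, and apply the Hadamard transform to the occupied orbitals and to the virtual ones. Then $t_{ij}^{ab}=t/M$ if $i\oplus j\oplus a\oplus b=0$, and all other amplitudes vanish. This gives $w_0=t^2$, $w_2=0$ and $w_4=(M-1)t^2$, so the limit becomes

$$\frac1{6M-4}.$$

Delocalization alone can therefore make the entangled fraction arbitrarily small.

## V. Summary and Conclusion

The two findings of Ref. [2] reflect general properties of electronic states. Our results show the following.

(i) At any correlation strength, an orbital has a bounded budget of pairwise entanglement. The optimal budget is 1 for conserving states under the P-SSR, and $\ln2$ for singlets under the N-SSR.

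(ii) At weak correlation, only seniority-zero excitations entangle orbital pairs at leading order. This fixes the entangled fraction (16) and the effect of each SSR.

(iii) The predominance of classical correlation can fail completely for an individual pair, even in natural orbitals.

The constant in (7) is presumably far from optimal, and that bound is informative only for large $K$. The convergence in (16) is logarithmic, so for a given molecule at full interaction strength the error bars (11) should be used. An exact formula for arbitrary pairs without an SSR remains open.

## Appendix A: Deriving the Budget under Superselection Rules

**A filtering identity.** Let $0\le T_j\le1$ be commuting operators, and let $\tilde W_j$ commute with $T_l$ for all $l\ne j$. For each set $\mathcal S$ of indices put

$$L_{\mathcal S}=\prod_{j\in\mathcal S}T_j^{1/2}\prod_{j\notin\mathcal S}(1-T_j)^{1/2}.$$

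Summing over the membership of each index in turn gives

$$\sum_{\mathcal S}L_{\mathcal S}^2=1,\qquad\sum_jT_j^{1/2}\tilde W_jT_j^{1/2}=\sum_{\mathcal S}L_{\mathcal S}\Big(\sum_{j\in\mathcal S}\tilde W_j\Big)L_{\mathcal S}.\tag{A1}$$

**Proof of Theorem 1(b).** Fix either the charge or the spin sector, and let $\Pi_p$ project orbital $p$ onto the corresponding qubit. For a block (4) with $z=|z|e^{i\theta}$ and for $\mu,\nu\in[0,1]$, define

$$W=\mu|00\rangle\langle00|+\nu|11\rangle\langle11|-\sqrt{\mu\nu}\,\big(e^{i\theta}|01\rangle\langle10|+\text{h.c.}\big).\tag{A2}$$

We claim that $\mu,\nu$ can be chosen so that $R(\omega)\le r:=-\mathrm{Tr}[W\omega]$. If $|z|^2\le uv$, take $\mu=\nu=0$. Otherwise assume $u\ge v$, the other case being symmetric.

- If $u\ge|z|$, raising $v$ to $|z|^2/u$ makes the block separable. The added weight equals $r$ for $\mu=|z|^2/u^2$ and $\nu=1$.
- If $u<|z|$, raise both $u$ and $v$ to $|z|$. The added weight equals $r$ for $\mu=\nu=1$.

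For the pair $(p,q)$, the operator (A2) has the form $W_q=T_q^{1/2}V_qF_{pq}V_q^\dagger T_q^{1/2}$. Here $F_{pq}$ swaps the two qubits and vanishes outside the sector. The operator $T_q=\mathrm{diag}(\mu,\nu)$ is supported on the qubit of $q$, and $V_q$ is a diagonal unitary on $q$. All these operators preserve local parities, so no fermionic signs occur.

For $k$ partner qubits with total spin $\mathbf J$, we have $\sum_qF_{pq}=k/2+2\,\mathbf s_p\cdot\mathbf J$. The last term has eigenvalues $J$ and $-(J+1)$ with $J\le k/2$. Hence $\sum_qF_{pq}\ge-1$.

On the range of $L_{\mathcal S}$, all orbitals in $\mathcal S$ lie in the chosen sector. Equation (A1) therefore gives $\sum_qW_q\ge-\Pi_p$, and so

$$\sum_qr^c_{pq}\le1-s_p,\qquad\sum_qr^s_{pq}\le s_p.\tag{A3}$$

Together with (3) and (5), this proves (8).

**Proof of Theorem 1(c).** An entangled spin block of a singlet has $u=v=P_T/3$ and $|z|=(P_S-P_T/3)/2>u$. Thus $r^s=P_S-P_T$. Convexity gives $\ln2-h(x)\le(2x-1)\ln2$ on $[\frac12,1]$, so (6) implies $E^{\rm N}\le r^s\ln2$. Now (9) follows from (A3). ∎

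**Optimality of the constant 1.** For the state (12),

$$\rho_{pq}=|\psi\rangle\langle\psi|+u\,|0,0\rangle\langle0,0|,\qquad|\psi\rangle=\sqrt{1-\delta}\,|2,0\rangle+\sqrt{\delta/m}\,|0,2\rangle,$$

with $u=\delta(1-1/m)$. By symmetry and (8), $E=E^{\rm P}\le1/m$.

Averaging over the phase rotations generated by $\hat N$, we may take $\sigma^*$ of the form (4). Denote its outer entries by $u',v'$ and its middle block by $X$. Separability requires $u'v'\ge|X_{12}|^2$.

Let $\xi_1\ge\xi_2$ be the eigenvalues of $X$, and let $\varphi$ be the angle between $\psi$ and the leading eigenvector. With $w=\|\psi\|^2$ and $D(x\|y)=x\ln(x/y)-x+y\ge0$,

$$E=D(w\|\xi_1)+\xi_2+w\sin^2\!\varphi\,\ln(\xi_1/\xi_2)+D(u\|u')+v'.$$

Each term is nonnegative and hence at most $1/m$. As $m\to\infty$, it follows that $\xi_1\to1-\delta$, $u'\to\delta$, $\xi_2\le1/m$, and $\sin^2\varphi=O(1/(m\ln m))$.

The angle $\varphi$ is thus negligible compared with the $|0,2\rangle$ component of $\psi$. Therefore $|X_{12}|^2=(1+o(1))\,\delta(1-\delta)/m$, and

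$$mE\ge mv'\ge m|X_{12}|^2/u'\to1-\delta.\qquad∎$$

## Appendix B: Deriving the Budget without Superselection Rule

Without an SSR, the two-qubit reduction is unavailable and the operators in (2) have anticommuting parts. We prove an operator inequality that handles both difficulties. It is analogous to the sharp Gårding inequality for systems [19], and the proof uses an Arthurs–Kelly joint measurement [20].

### 1. Setting

Let $V$ be a Hilbert space with even and odd subspaces of dimensions $d_e$ and $d_o$, and put $d=d_e+d_o$. Let $F$ be the swap on $V\otimes V$.

Let $\mathcal B_1,\dots,\mathcal B_m$ be unital graded $*$-algebras of operators on a finite-dimensional space $\mathcal K$. For $j\neq l$, assume that the even elements of $\mathcal B_j$ commute with $\mathcal B_l$, and that the odd elements of the two algebras anticommute.

Define $n_e=d_e^2+d_o^2-1$, $n_o=2d_ed_o$, and

$$\gamma(d_e,d_o)=\tfrac12(d^2-1)\big(n_e^{3/2}+n_o\big)+\tfrac12(d+1)\sqrt{n_e}.$$

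Set $\kappa=0$ for $d=1$. For $d\ge2$, set $\kappa(d_e,d_o)=\gamma(d_e,d_o)+\kappa'$, where $\kappa'$ is the largest value of $\kappa$ obtained by lowering $d_e$ or $d_o$ by one.

**Proposition.** *Let $\Lambda_j:\mathrm{End}(V)\to\mathcal B_j$ be parity-preserving positive linear maps with $\Lambda_j(1)\le1$. Put $W_j=(\mathrm{id}\otimes\Lambda_j)(F)$. Then*

$$H=\sum_jW_j\ge-\kappa(d_e,d_o).$$

The proof is by induction on $d$. For $d=1$, each $W_j=\Lambda_j(1)$ is nonnegative. Let $d\ge2$.

### 2. Reduction to unital maps

Let $T_j=\Lambda_j(1)$, an even element with support projector $Q_j$. With inverses taken on the support, the map

$$\tilde\Lambda_j(M)=T_j^{-1/2}\Lambda_j(M)T_j^{-1/2}+\frac{\mathrm{Tr}M}d\,(1-Q_j)$$

is positive, unital and parity-preserving. The corresponding operator $\tilde W_j$ satisfies $W_j=T_j^{1/2}\tilde W_jT_j^{1/2}$. By (A1), it suffices to prove the bound for any number $k\ge1$ of unital maps. We drop the tildes.

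Write $\mathrm{sp}(X)$ for the largest minus the smallest eigenvalue of a Hermitian operator $X$. We need three elementary facts.

1. For Hermitian $M$, unitality and positivity give $\mathrm{sp}\,\Lambda_j(M)\le\mathrm{sp}\,M\le\sqrt{2\,\mathrm{Tr}M^2}$ and $\|\Lambda_j(M)\|\le\|M\|$.
2. The Werner operators $1+F$ and $d-F$ are separable [21]. Hence $-1\le W_j\le d$.
3. For Hermitian $X$ and any $Y$, $\|[X,Y]\|\le\mathrm{sp}(X)\|Y\|$. If $Y$ is also Hermitian, $\|[X,Y]\|\le\frac12\mathrm{sp}(X)\,\mathrm{sp}(Y)$.

Choose a Hilbert–Schmidt orthonormal basis $e_\mu$ of the traceless Hermitian matrices, with $n_e$ even and $n_o$ odd members. Take the odd ones to be the standard off-diagonal matrices, which have $\|e_\mu\|^2=1/2$. Then

$$H=\frac kd+\sum_\mu e_\mu\otimes X_\mu,\qquad X_\mu=\sum_j\Lambda_j(e_\mu),\qquad\sum_\mu e_\mu^2=\frac{d^2-1}d.$$

For odd $\mu$, anticommutation gives

$$X_\mu^2=\sum_j\Lambda_j(e_\mu)^2\le k/2.\tag{B1}$$

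### 3. Measuring the even operators

Let $\psi\in V\otimes\mathcal K$ be a unit vector. For $\xi\in\mathbb R^{n_e}$, indexed by the even $\mu$, put

$$U(\xi)=e^{-i\sum_\mu\xi_\mu X_\mu}=\prod_je^{-i\Lambda_j(\xi\cdot e)}.$$

Let $G(\xi)>0$ be such that $G^2$ is the centered Gaussian density with variance $\tau=1/(k\sqrt{n_e})$ in each coordinate. Define

$$\phi(y)=(2\pi)^{-n_e/2}\int e^{i\xi\cdot y}\,G(\xi)\,U(\xi)\psi\,d\xi.$$

By Plancherel's theorem, $\int\|\phi(y)\|^2dy=1$.

*The energy changes little.* Only the $j$th factor of $U$ fails to commute with $W_j$. Facts 1–3 give

$$\big\|[\Lambda_j(\xi\cdot e),[\Lambda_j(\xi\cdot e),W_j]]\big\|\le(d+1)|\xi|^2.$$

In the Gaussian average of $U^\dagger W_jU$, the term linear in $\xi$ vanishes. Taylor's formula and Plancherel's theorem therefore give

$$\int\langle\phi|H|\phi\rangle\,dy\le\langle\psi|H|\psi\rangle+\tfrac12k(d+1)n_e\tau=\langle\psi|H|\psi\rangle+\tfrac12(d+1)\sqrt{n_e}.\tag{B2}$$

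*The outcome $y$ locates the operators $X_\mu$.* For even $\mu$, Duhamel's formula gives

$$(i\partial_\mu-X_\mu)\,GU\psi=\Big(-\frac{i\xi_\mu}{2\tau}+Z_\mu\Big)GU\psi,$$

$$Z_\mu=\int_0^1\big(U(s\xi)X_\mu U(s\xi)^\dagger-X_\mu\big)\,ds.$$

Facts 1 and 3 imply $\|[\Lambda_j(\xi\cdot e),\Lambda_j(e_\mu)]\|\le|\xi|$, so $\|Z_\mu\|\le k|\xi|/2$. Since $Z_\mu$ is Hermitian, the cross term in the squared norm vanishes. Hence

$$\int\|(X_\mu-y_\mu)\phi(y)\|^2dy\le\frac1{4\tau}+\frac{k^2n_e\tau}4=\frac{k\sqrt{n_e}}2.$$

Set $y_\mu=0$ for odd $\mu$, and let $\mathcal N(y)=\sum_\mu\|(X_\mu-y_\mu)\phi(y)\|^2$. Including (B1), we obtain

$$\int\mathcal N(y)\,dy\le\tfrac k2\big(n_e^{3/2}+n_o\big).\tag{B3}$$

### 4. Removing one dimension

Fix $y$ and write $H=Y\otimes1+\mathcal R$, where

$$Y=\frac kd+\sum_\mu y_\mu e_\mu,\qquad\mathcal R=\sum_\mu e_\mu\otimes(X_\mu-y_\mu).$$

The matrix $Y$ is even and has trace $k$. It therefore has an eigenvector $\alpha$ of definite parity with eigenvalue $Y_*\ge k/d$. Decompose $\phi(y)=\phi_0+\phi_1$ along $\alpha$ and $\alpha^\perp$. Then

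$$\langle\phi|H|\phi\rangle=Y_*\|\phi_0\|^2+\mathrm{Re}\,\langle\phi_0|\mathcal R|\phi_0+2\phi_1\rangle+\langle\phi_1|H|\phi_1\rangle.$$

The operators $X_\mu-y_\mu$ commute with the projector onto $\alpha$. The Cauchy–Schwarz inequality thus gives

$$\|\mathcal R(\phi_0+2\phi_1)\|^2\le\Big\|\sum_\mu e_\mu^2\Big\|\sum_\mu\|(X_\mu-y_\mu)(\phi_0+2\phi_1)\|^2\le\frac{4(d^2-1)}d\,\mathcal N(y).$$

Completing the square in $\|\phi_0\|$, the first two terms sum to at least $-(d^2-1)\mathcal N(y)/k$.

The compression of $H$ to $\alpha^\perp\otimes\mathcal K$ is generated by the restrictions of the $\Lambda_j$ to $\mathrm{End}(\alpha^\perp)$. These satisfy the hypotheses of the proposition in dimension $d-1$. By induction,

$$\langle\phi|H|\phi\rangle\ge-\frac{d^2-1}k\,\mathcal N(y)-\kappa'\|\phi\|^2.$$

Integrating over $y$ and using (B2) and (B3) yields $\langle\psi|H|\psi\rangle\ge-\gamma-\kappa'$. This proves the proposition. ∎

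### 5. Proof of Theorem 1(a)

We have $\gamma(2,2)<205.6$, $\gamma(2,1)=52$, $\gamma(2,0)=6\sqrt3<10.4$ and $\gamma(1,1)=6$. Since $\gamma$ is symmetric in its arguments, $\kappa(2,2)<268$.

Let $W^{(j)}$ attain (2) for $\rho_{pB_j}$. The state is invariant under the total parity, which is a product of local unitaries. By averaging, we may take $W^{(j)}$ to be even.

Order the modes as $p,B_1,\dots,B_m$, and let $P_l$ be the parity operator of $B_l$. The Jordan–Wigner embedding

$$\pi_j(A)=A_{\rm even}+P_1\cdots P_{j-1}A_{\rm odd}$$

is a $*$-homomorphism on the operators of $B_j$. The images $\mathcal B_j$ have the required commutation relations. Moreover, the global expectation value of $(\mathrm{id}\otimes\pi_j)(W^{(j)})$ equals $\mathrm{Tr}[W^{(j)}\rho_{pB_j}]$. Define

$$\Lambda_j(M)=\tfrac14\,\pi_j\big(\mathrm{Tr}_p[(M\otimes1)W^{(j)}]\big).$$

This map is positive because $W^{(j)}$ is nonnegative on product states. It preserves parity because $W^{(j)}$ is even. It satisfies $\Lambda_j(1)\le1$ because $W^{(j)}\le1$. Finally, $(\mathrm{id}\otimes\Lambda_j)(F)=\frac14(\mathrm{id}\otimes\pi_j)(W^{(j)})$. The proposition gives

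$$\sum_jR(\rho_{pB_j})=-4\langle H\rangle\le4\cdot268=1072,$$

and (3) completes the proof. ∎

## Appendix C: Deriving the Bounds for a Single Pair

The states $\rho$, $\rho^{\rm P}$ and $\rho^{\rm N}$ have the same marginals. Differences of their mutual informations are therefore differences of their entropies.

*Upper bound.* By data processing, a closest separable state $\sigma$ to $\rho^{\rm N}$ can be chosen block diagonal in the local particle numbers. Then $\mathrm{Tr}[\rho\ln\sigma]=\mathrm{Tr}[\rho^{\rm N}\ln\sigma]$, and

$$E\le S(\rho\|\sigma)=E^{\rm N}+S(\rho^{\rm N})-S(\rho)=E^{\rm N}+I-I^{\rm N}.$$

*Lower bound.* We use a supporting hyperplane, as in the optimality criterion of Ref. [22]. By continuity, assume that $\omega=\omega^c$ has a positive diagonal. Put

$$\sigma_0=\mathrm{diag}\Big(\frac u{1-g},\,x_1,\,x_2,\,\frac v{1-g}\Big).$$

The concave function $\sigma\mapsto\mathrm{Tr}[\omega\ln\sigma]$ has a gradient $\mathcal G$ at $\sigma_0$. Its entries are those of $\omega$, multiplied by the divided differences of the logarithm on the diagonal of $\sigma_0$. Direct evaluation gives $\mathcal G=1-gW$, where $W$ is (A2) with $\mu=\nu=1$. Also, $\mathrm{Tr}[\mathcal G\sigma_0]=\mathrm{Tr}\,\omega$.

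This $W$ is a swap conjugated by a local unitary, so it is nonnegative on separable operators. Every separable $\sigma$ with $\mathrm{Tr}\,\sigma=\mathrm{Tr}\,\omega$ therefore obeys

$$\mathrm{Tr}[\omega\ln\sigma]\le\mathrm{Tr}[\omega\ln\sigma_0]+\mathrm{Tr}[\mathcal G(\sigma-\sigma_0)]\le\mathrm{Tr}[\omega\ln\sigma_0].$$

It follows that

$$E(\omega^c)\ge\mathrm{Tr}[\omega(\ln\omega-\ln\sigma_0)]=I^{\rm P}-I^{\rm N}+(u+v)\ln(1-g).$$

Equation (5) now gives (11). ∎

## Appendix D: Deriving the Seniority Law

For a positive semidefinite matrix $A$, write $S(A)=\mathrm{Tr}\,\eta(A)$. We use two estimates in fixed dimension.

- If $\mathrm{Tr}A=\beta\lambda^2+O(\lambda^3)$, then rescaling by $\lambda^2$ gives $S(A)=\beta\ell+O(\lambda^2)$.
- A perturbation of size $O(\lambda^3)$ changes $S$ by $O(\lambda^3\ln\lambda^{-1})$. This follows from $|\eta(x)-\eta(y)|\le\eta(|x-y|)$ for $x,y\in[0,1]$ with $|x-y|\le\frac12$.

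**The N-SSR state.** Let $m_p$ be the weight in $\Psi_1$ of the excitations that change $p$. Let $r$ be the configuration of the pair $(p,q)$ in $\Phi$. It is the only state in its sector of local particle numbers, and

$$\rho_{rr}=1-\lambda^2(m_p+m_q-m_{pq})+O(\lambda^3).$$

The first estimate gives $S(\rho_p)=m_p\ell+O(\lambda^2)$ and $S(\rho^{\rm N}_{pq})=(m_p+m_q-m_{pq})\ell+O(\lambda^2)$. Hence

$$I^{\rm N}_{pq}=m_{pq}\ell+O(\lambda^2).$$

The same argument applies to the diagonal of $\rho_{pq}$, and hence to the Shannon mutual information. The spin block has trace $O(\lambda^2)$, so $E^{\rm N}_{pq}=O(\lambda^2)$.

**Two occupied or two virtual orbitals.** Here $r$ is also the only state with its total particle number. Thus $\rho$, $\rho^{\rm P}$ and $\rho^{\rm N}$ have the same entropy up to $O(\lambda^2)$. The upper bound in (11), whose proof places no condition on $g$, gives $E=O(\lambda^2)$.

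**An occupied and a virtual orbital.** Now $r=(2,0)$. Put $r'=(0,2)$ and $c=c_{ia}$. Expand $\Psi=\sum_x|x\rangle\otimes\psi_x$ over the configurations of the pair, so that $\rho_{xy}=\langle\psi_y|\psi_x\rangle$. With $\Phi'$ the reference determinant of the remaining orbitals,

$$\psi_r=\Phi'+O(\lambda),\qquad\psi_x=\lambda\chi_x+O(\lambda^2)\quad(x\ne r).$$

Suppose $x$ has $n$ holes in $i$ and $n'$ electrons in $a$. Then $\chi_x$ has $2-n$ holes and $2-n'$ excited electrons relative to $\Phi'$. Vectors $\chi_x$ with different $(n,n')$ are therefore orthogonal. Only $\chi_{r'}=c\,\Phi'$ overlaps with $\Phi'$.

Let $\rho'$ be $\rho$ with the row and column of $r$ deleted. The preceding observations give

$$\rho_{xr}=\lambda c\,\delta_{xr'}+O(\lambda^2)\quad(x\neq r),\qquad\rho_{r'r'}=\lambda^2|c|^2+O(\lambda^3),\qquad\rho'=\rho'^{\,\rm N}+O(\lambda^3).$$

Write $\rho=|\zeta\rangle\langle\zeta|+\Gamma$ with $|\zeta\rangle=\rho|r\rangle/\sqrt{\rho_{rr}}$. The Schur complement $\Gamma\ge0$ annihilates $|r\rangle$, and

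$$\|\zeta\|^2=\rho_{rr}+\lambda^2|c|^2+O(\lambda^3),\qquad\Gamma=\rho'^{\,\rm N}-\rho_{r'r'}|r'\rangle\langle r'|+O(\lambda^3).$$

A unitary $1+O(\lambda)$ turns $\zeta$ parallel to $|r\rangle$. Since $\Gamma=O(\lambda^2)$, it changes $\Gamma$ only by $O(\lambda^3)$. By the second estimate,

$$S(\rho)=\eta(\|\zeta\|^2)+S(\rho'^{\,\rm N})-\eta(\lambda^2|c|^2)+O(\lambda^3\ln\lambda^{-1}).$$

On the other hand, $S(\rho^{\rm N})=\eta(\rho_{rr})+S(\rho'^{\,\rm N})$. Using $\eta'(1)=-1$, we obtain

$$I-I^{\rm N}=h(\lambda^2|c|^2)+O(\lambda^3\ln\lambda^{-1}).$$

The same calculation holds for $\rho^{\rm P}$, because $r$ and $r'$ have the same local parities.

In the charge block, $u+v=O(\lambda^2)$, $\rho_{rr}\to1$ and $|z|^2\le\rho_{r'r'}=O(\lambda^2)$. Hence $g=O(\lambda\ln\lambda^{-1})$, and the two ends of (11) differ by $O(\lambda^3\ln\lambda^{-1})$. This proves (15) and completes the proof of (14).

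**Summation.** An excitation of seniority 0, 2 or 4 changes one, three or six pairs of orbitals. Therefore

$$\sum_{p<q}m_{pq}=w_0+3w_2+6w_4,\qquad\sum_{p<q}|c_{pq}|^2=w_0,$$

which gives (16). ∎

**The weights (17).** For $j\ne i$ and $b\ne a$, the relevant part of $\Psi_1$ is

$$\big(t\,\hat E_{ai}\hat E_{bj}+t'\hat E_{bi}\hat E_{aj}\big)\Phi,\qquad t=t_{ij}^{ab},\quad t'=t_{ij}^{ba}.$$

The two excited vectors have squared norm 4 and overlap $-2$. The first spans the states of this configuration and of total spin zero in which $i$ and $a$ form a singlet. The singlet weight is thus $(2t-t')^2$. The remaining weight, $4(t^2+t'^2-tt')-(2t-t')^2=3t'^2$, is triplet. Summing over $j$ and $b$ gives (17).
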